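\documentclass{amsart}

\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The Faber--Krahn problem in periodic media]{Quantitative homogenization of the Faber--Krahn problem without free boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feldman's convergence rates for the volume constrained minimization of the principal Dirichlet eigenvalue in a periodic medium. The proof removes all logarithmic factors and allows measurable coefficients. We convolve the eigenfunction of an arbitrary set with a positive band-limited kernel, and apply the constant coefficient Faber--Krahn inequality to a superlevel set of the result. No regularity theory for optimal shapes is needed.
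\end{abstract}
\maketitle

\section{Introduction}

Let $a(x)$ be a symmetric, uniformly elliptic, $\Z^d$-periodic matrix field. The principal Dirichlet eigenvalue of $-\grad\cdot(a(x)\grad\,\cdot)$ in a quasi-open set $U\subset\R^d$ is
\[
\lambda_1(U,a)=\inf\Big\{\int_U a(x)\grad u\cdot\grad u\,dx:\ u\in H^1_0(U),\ \|u\|_{L^2(U)}=1\Big\}.
\]
For the homogenized matrix $\bar a$, the Faber--Krahn inequality identifies the best sets of a given volume. They are the \emph{$\bar a$-ellipsoids} $E=\bar a^{1/2}B$, where $B$ is a ball. The number
\[
\bar\lambda=|E|^{\frac2d}\lambda_1(E,\bar a)
\]
is the same for all of them. We measure the distance of a set from this family by the asymmetry
\[
\cA(U)=\inf\Big\{\frac{|U\Delta E|}{|U|}:\ E\hbox{ is an $\bar a$-ellipsoid with }|E|=|U|\Big\}\in[0,2].
\]

Feldman \cite{Feldman} showed that the problem of minimizing $\lambda_1(U,a)$ at large volume $|U|=m$ is approximated by the problem for $\bar a$, with a relative error in the eigenvalue of order $m^{-1/d}$ up to logarithms. The difficulty is in the lower bound. Error estimates for Dirichlet homogenization depend on the regularity of the domain, and a competitor $U$ need not have any. Feldman overcomes this through a large scale regularity theory for minimizers of the augmented functional
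\[
J_\mu(U,a)=\lambda_1(U,a)+\mu|U|
\]
and of its perturbations. The purpose of this paper is to prove the lower bound directly, for every set.

\begin{theorem}\label{t.FK}
Let $a$ be measurable, symmetric and $\Z^d$-periodic, with $\Lambda^{-1}I\le a\le\Lambda I$. There are $c,C>0$, depending only on $(\Lambda,d)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every quasi-open set $U$ with $0<|U|<\infty$ satisfies
\[
|U|^{\frac2d}\lambda_1(U,a)\ge\bar\lambda+c\,\cA(U)^2-C|U|^{-\frac1d}.
\]
\item Every $\bar a$-ellipsoid $E$ satisfies
\[
|E|^{\frac2d}\lambda_1(E,a)\le\bar\lambda+C|E|^{-\frac1d}.
\]
\end{enumerate}
\end{theorem}

The main theorem follows by comparing the two parts. It is stated in terms of the scaled deficit
\[
\delta_1(U,a)=|U|^{\frac2d}\Big(\lambda_1(U,a)-\inf_{|V|=|U|}\lambda_1(V,a)\Big).
\]

\begin{theorem}\label{t.main}
Let $a$ be as in Theorem \ref{t.FK}. There is $C=C(\Lambda,d)$ such that, for every $m>0$,
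\begin{equation}\label{e.main-eigenvalue}
m^{\frac2d}\Big|\inf_{|V|=m}\lambda_1(V,a)-\min_{|V|=m}\lambda_1(V,\bar a)\Big|\le Cm^{-\frac1d},
\end{equation}
and every quasi-open set $U$ with $|U|=m$ satisfies
\begin{equation}\label{e.main-asymmetry}
\cA(U)\le C\Big[\delta_1(U,a)^{\frac12}+m^{-\frac1{2d}}\Big].
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{t.main} contains \cite[Theorem 1.2]{Feldman}. That theorem assumes that $a$ is Lipschitz and $\delta_1\le\frac12$. In its conclusion $m^{-1/d}$ and $\delta_1$ are multiplied by $|\log(2+m)|^p$ and $|\log\delta_1|^p$, where $p>d+4$. Both factors are at least $(\log 2)^p$.
\end{remark}

\begin{remark}
A minimizer $U$ of $J_\mu(\cdot,a)$ has $\delta_1(U,a)=0$. Hence
\[
\big||U|^{\frac2d}\lambda_1(U,a)-\bar\lambda\big|\le C|U|^{-\frac1d}\quad\hbox{and}\quad\cA(U)\le C|U|^{-\frac1{2d}}.
\]
These are the two convergence rates of \cite[Theorem 1.1]{Feldman}, again without logarithms. That theorem also records regularity properties of $J_\mu$ minimizers, from which the rates in \cite{Feldman} are derived. We neither use nor reprove those properties.
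\end{remark}

\begin{remark}
Besides textbook facts on Sobolev spaces and the Fourier transform, the proof of \eqref{e.main-eigenvalue} uses only the boundedness of the correctors and the classical Faber--Krahn inequality. For \eqref{e.main-asymmetry} we also use, as \cite{Feldman} does, the stability theorem of Brasco, De Philippis and Velichkov \cite{BDPV} for the Laplacian. Their theorem is exactly the case $a=\textup{id}$, $m\to\infty$ of \eqref{e.main-asymmetry}.
\end{remark}

\subsection{Summary of the paper}
The proof rests on one inequality in the whole space. For a suitable mollifier $\rho_r$, every nonnegative $u\in H^1(\R^d)$ satisfies
\[
\int_{\R^d}\bar a\grad v\cdot\grad v\,dx+c\int_{\{u=0\}}v^2\,dx\le\int_{\R^d}a\grad u\cdot\grad u\,dx,\qquad\hbox{where } v=\rho_r*u.
\]
Mollification spreads $u$ outside its positivity set, by an amount which depends on how rough that set is. The inequality says that the spreading is always paid for by a drop in the energy.

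Section \ref{s.prelim} states the results that we quote. Section \ref{s.band} computes the energy of a two-scale expansion around a band-limited function, and Section \ref{s.energy} deduces the inequality above. Section \ref{s.volume} applies it to the eigenfunction and proves both theorems. Two elementary computations are in Appendix \ref{s.computations}.

\subsection{Literature}
The problem and the form of Theorem \ref{t.main} are due to Feldman \cite{Feldman}, whose proof is the only earlier one we know of. It combines the free boundary theory of \cite{FeldmanReg}, the estimates in Lipschitz domains of Kenig, Lin and Shen \cite{KLS}, a study of the volumes attained by $J_\mu$ minimizers, and a selection principle. We keep two ideas from it: the use of a volume penalty, and the application of \cite{BDPV} to a set close to $U$ in measure instead of to $U$ itself. Here that set is given by a formula.

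Smoothing the slow variable of a two-scale expansion is a standard way to handle rough coefficients. Birman and Suslina \cite{BS} use a Fourier cutoff, and Zhikov and Pastukhova \cite{ZP} use the Steklov average; see \cite{PS} for a comparison. Lemma \ref{l.average} is the familiar property of the Fourier cutoff. The cancellation in Lemma \ref{l.identity} corresponds to the vanishing of the odd derivatives of the first Bloch eigenvalue at the origin; see Conca, Orive and Vanninathan \cite{COV}. What we add is the use of a kernel that is band-limited and also satisfies $|\grad\rho|\le\rho$, which lets us exploit the sign of $u$. Linear rates in a fixed smooth domain, as in Theorem \ref{t.FK}(ii), are well known \cite{Shen}, and we include a proof for completeness.

Replacing a rough set by a coarser one, while controlling both the eigenvalue and the volume, is in the spirit of Sznitman's enlargement of obstacles \cite{Sznitman}. Transferring asymmetry between a set and a superlevel set goes back to Hansen and Nadirashvili \cite{HN}. Finally, Guerra, Machado and Ramos \cite{GMR} have recently given a proof of the stability theorem of \cite{BDPV} which avoids selection principles.

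\section{Preliminaries and quoted results}\label{s.prelim}

\subsection{Notation and standing hypotheses}
Throughout, $a$ is as in Theorem \ref{t.FK}. A constant is \emph{universal} if it depends only on $(\Lambda,d)$. The letters $c$ and $C$ denote positive universal constants which may vary, while numbered constants are fixed. Repeated indices are summed. Integrals are over $\R^d$ unless indicated, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and $\langle b\rangle$ is the mean of a periodic function. We write
\[
\cE(u,a)=\int a\grad u\cdot\grad u\,dx\quad\hbox{and}\quad\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx.
\]

\subsection{Quasi-open sets}
For quasi-open $U$, the space $H^1_0(U)$ consists of the functions in $H^1(\R^d)$ which vanish quasi-everywhere outside $U$. If $0<|U|<\infty$, it embeds compactly in $L^2(\R^d)$. Thus there is $u\in H^1(\R^d)$ with
\begin{equation}\label{e.eigenfunction}
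u\ge0,\qquad u=0\hbox{ a.e. outside }U,\qquad\|u\|=1,\qquad\cE(u,a)=\lambda_1(U,a).
\end{equation}
This is all that we use about $U$.

\subsection{Correctors}
Let $\chi_i\in H^1_{\rm loc}(\R^d)$ be the periodic, mean zero solution of
\[
\grad\cdot q_i=0,\qquad q_i=a(e_i+\grad\chi_i),
\]
and put $\chi=(\chi_1,\dots,\chi_d)$. The homogenized matrix is given by
\begin{equation}\label{e.abar}
\bar a_{ij}=\langle q_i\cdot(e_j+\grad\chi_j)\rangle,\quad\hbox{or equivalently}\quad\bar ae_i=\langle q_i\rangle.
\end{equation}
It is symmetric and $\Lambda^{-1}I\le\bar a\le\Lambda I$, so $c\le\bar\lambda\le C$. We have the universal bounds
\begin{equation}\label{e.corrector}
\langle|\grad\chi_i|^2\rangle+\langle|q_i|^2\rangle\le C\quad\hbox{and}\quad|\chi|\le C_0\ \hbox{ a.e.}
\end{equation}
The first is the energy estimate. The second follows from the first, Poincar\'e's inequality, and the De Giorgi--Moser bound \cite[Theorem 8.17]{GT}. That bound says that a weak solution of $\grad\cdot(a\grad w)=0$ in $\R^d$ satisfies $\|w\|_{L^\infty(B_R)}\le CR^{-d/2}\|w\|_{L^2(B_{2R})}$. We apply it with $w=x_i+\chi_i$ and $R=\sqrt d$.

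\subsection{Faber--Krahn stability for constant coefficients}

\begin{theorem}[Brasco, De Philippis, Velichkov \cite{BDPV}]\label{t.BDPV}
There is $\kappa=\kappa(d)\in(0,\frac14]$ such that every nonempty open set $V$ of finite measure satisfies
\[
|V|^{\frac2d}\lambda_1(V,\bar a)\ge\bar\lambda\big(1+\kappa\,\cA(V)^2\big).
\]
\end{theorem}

This is the case $q=2$ of the Main Theorem of \cite{BDPV}, after the change of variables $y=\bar a^{-1/2}x$. Indeed, that map preserves ratios of volumes, sends $\bar a$-ellipsoids to balls, and gives $\lambda_1(V,\bar a)=\lambda_1(\bar a^{-1/2}V,\textup{id})$. (For $d=1$ the inequality is elementary: consider the longest component of $V$.)

We will also need the following continuity property of the asymmetry. For sets $U$ and $V$ of finite positive measure,
\begin{equation}\label{e.asymmetry}
\cA(U)^2\le\cA(V)^2+16\,\frac{|U\Delta V|}{|U|}.
\end{equation}
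It follows from the triangle inequality; see Section \ref{s.asymmetry-proof}.

\section{Homogenization of band-limited functions}\label{s.band}

Let $\cB$ be the space of real $f\in L^2(\R^d)$ such that $\hat f=0$ a.e. outside the ball $B_{1/4}$ centered at the origin. Functions in $\cB$ are smooth and tend to zero at infinity, and all their derivatives are in $\cB$.

\subsection{Exact averaging}
When integrated against such functions, a periodic coefficient can be replaced by its mean with no error.

\begin{lemma}\label{l.average}
Let $f,g\in\cB$ and let $b$ be $\Z^d$-periodic.
\begin{enumerate}[label=(\roman*)]
\item If $b\in L^1_{\rm loc}$, then $bfg\in L^1(\R^d)$ and $\int bfg=\langle b\rangle\int fg$. In particular, $\|bf\|=\langle b^2\rangle^{1/2}\|f\|$ when $b\in L^2_{\rm loc}$.
\item If $b\in L^2_{\rm loc}$ and $\langle b\rangle=0$, then $\widehat{bf}=0$ a.e. in $B_{1/4}$, and
\[
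\Big|\int bfh\,dx\Big|\le\langle b^2\rangle^{1/2}\|f\|\,\|\grad h\|\quad\hbox{for all }h\in H^1(\R^d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The periodization $\sum_{k\in\Z^d}(fg)(x+k)$ has Fourier coefficients $\widehat{fg}(n)=(\hat f*\hat g)(n)$, which vanish for $n\in\Z^d\setminus\{0\}$. It is therefore equal a.e. to the constant $\int fg$. Multiply by $b$ and integrate over the unit cube to get (i). The case $f=g$, with $|b|$ in place of $b$, gives the absolute convergence needed for Fubini's theorem.

If $\langle b\rangle=0$, then (i) says that $bf$ is orthogonal to $\cB$, which is the first claim in (ii). The second follows from Plancherel's theorem, since $2\pi|\xi|\ge1$ outside $B_{1/4}$.
\end{proof}

\subsection{The energy of a two-scale expansion}

\begin{lemma}\label{l.identity}
Let $v\in\cB$. Then $\chi\cdot\grad v\in H^1(\R^d)$, and for every $h\in H^1(\R^d)$,
\begin{equation}\label{e.identity}
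\cE(v+\chi\cdot\grad v+h,a)=\cE(v,\bar a)-2\int h\,q_i\cdot\grad\partial_iv\,dx+\int aH\cdot H\,dx,
\end{equation}
where $H=\grad h+\chi_j\grad\partial_jv$.
\end{lemma}

\begin{proof}
The gradient of $v+\chi\cdot\grad v+h$ is $G+H$, where $G=(e_i+\grad\chi_i)\partial_iv$. All the products appearing here are in $L^2(\R^d)$ by Lemma \ref{l.average}(i). Since $aG=q_i\partial_iv$, the same lemma and \eqref{e.abar} give
\[
\int aG\cdot G=\cE(v,\bar a)\quad\hbox{and}\quad\int aG\cdot\chi_j\grad\partial_jv=\langle\chi_jq_i\rangle\cdot\int\partial_iv\,\grad\partial_jv=0.
\]
The last integral vanishes because integration by parts shows that $\int\partial_iv\,\partial_j\partial_kv$ equals both $-\int v\,\partial_i\partial_j\partial_kv$ and $+\int v\,\partial_i\partial_j\partial_kv$.

Finally, $\grad\cdot q_i=0$ implies $\grad\cdot(aG)=q_i\cdot\grad\partial_iv\in L^2(\R^d)$. Hence $\int aG\cdot\grad h=-\int h\,q_i\cdot\grad\partial_iv$. Expanding $\int a(G+H)\cdot(G+H)$ gives \eqref{e.identity}.
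\end{proof}

\subsection{A positive band-limited mollifier}

\begin{lemma}\label{l.kernel}
There is an even Schwartz function $\rho\ge0$, depending only on $d$, such that $\int\rho=1$, $\hat\rho$ is supported in $B_{1/4}$, and
\begin{equation}\label{e.kernel}
|\grad\rho|\le\rho,\qquad 0\le4\pi^2|\xi|^2\hat\rho(\xi)\le1-\hat\rho(\xi)\le C\min\{|\xi|,|\xi|^2\}.
\end{equation}
\end{lemma}

One takes the convolution of $e^{-|x|}$ with the square of a band-limited function. The verification is in Section \ref{s.kernel-proof}.

For $r\ge1$ put $\rho_r=r^{-d}\rho(\cdot/r)$. Convolution with $\rho_r$ maps $L^2(\R^d)$ into $\cB$. The last bound in \eqref{e.kernel} and Plancherel's theorem give
\begin{equation}\label{e.approx}
\|f-\rho_r*f\|\le Cr\|\grad f\|\quad\hbox{and}\quad\|f-\rho_r*f\|\le Cr^2\|D^2f\|
\end{equation}
for $f$ in $H^1(\R^d)$ and $H^2(\R^d)$ respectively.

\section{An energy inequality for nonnegative functions}\label{s.energy}

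This section contains the central estimate.

\begin{proposition}\label{p.energy}
There are universal $r\ge1$ and $c_0>0$ such that, for every nonnegative $u\in H^1(\R^d)$, the function $v=\rho_r*u$ satisfies
\[
\cE(v,\bar a)+c_0\int_{\{u=0\}}v^2\,dx\le\cE(u,a).
\]
\end{proposition}

\subsection{Outline of the argument}
Define the remainder $h\in H^1(\R^d)$ by
\begin{equation}\label{e.h}
u=v+\chi\cdot\grad v+h.
\end{equation}
Mollifying at scale $r$ saves energy of order $r^2\|D^2v\|^2$. For large $r$ this outweighs the errors in \eqref{e.identity}, and what is left over controls $\|h\|^2$. On the other hand, $u\ge0$ forces $|\grad v|\le v/r$. The corrector term therefore cannot cancel $v$, and $|h|$ must be at least $v/2$ wherever $u$ vanishes.

\subsection{Proof of Proposition \ref{p.energy}}
Constants are independent of $r\ge1$ until $r$ is fixed at the end of Step 1.

\medskip

{\bf Step 1.} (The energy drop controls $\grad h$ and $D^2v$.) By Lemma \ref{l.identity},
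\[
\cE(u,a)-\cE(v,\bar a)=-2\int h\,\grad\cdot(\bar a\grad v)-2\int h\,(q_i-\bar ae_i)\cdot\grad\partial_iv+\int aH\cdot H.
\]
We estimate the three terms in order.

Since $\langle\chi\rangle=0$, Lemma \ref{l.average} shows that $\chi\cdot\grad v$ is orthogonal to $\grad\cdot(\bar a\grad v)\in\cB$. So in the first term we may replace $h$ by $u-v$. Plancherel's theorem and \eqref{e.kernel} then give
\begin{align*}
-\int h\,\grad\cdot(\bar a\grad v)\,dx
&=\int4\pi^2(\bar a\xi\cdot\xi)\,\hat\rho(r\xi)\big(1-\hat\rho(r\xi)\big)|\hat u|^2\,d\xi\\
&\ge\frac{r^2}{\Lambda}\int(4\pi^2|\xi|^2)^2\,\hat\rho(r\xi)^2|\hat u|^2\,d\xi=\frac{r^2}{\Lambda}\|D^2v\|^2.
\end{align*}
In the second term, $q_i-\bar ae_i$ has mean zero. By Lemma \ref{l.average}(ii) and \eqref{e.corrector},
\[
2\Big|\int h\,(q_i-\bar ae_i)\cdot\grad\partial_iv\,dx\Big|\le C\|D^2v\|\,\|\grad h\|\le\frac1{4\Lambda}\|\grad h\|^2+C\|D^2v\|^2.
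\]
For the third term, ellipticity and the inequality $|X+Y|^2\ge\frac12|X|^2-|Y|^2$ give
\[
\int aH\cdot H\,dx\ge\frac1{2\Lambda}\|\grad h\|^2-C\|D^2v\|^2.
\]
Altogether, for a universal $C_1$,
\[
\cE(u,a)-\cE(v,\bar a)\ge\frac1{4\Lambda}\|\grad h\|^2+\Big(\frac{2r^2}{\Lambda}-C_1\Big)\|D^2v\|^2.
\]
Now fix $r=\max\{1,\,2C_0,\,(\Lambda C_1)^{1/2}\}$, with $C_0$ from \eqref{e.corrector}. Then $r$ is universal and
\begin{equation}\label{e.drop}
\|\grad h\|^2+\|D^2v\|^2\le4\Lambda\big(\cE(u,a)-\cE(v,\bar a)\big).
\end{equation}

\medskip

{\bf Step 2.} (The energy drop controls $h$.) By Lemma \ref{l.average}(ii), the Fourier transform of $\chi\cdot\grad v$ vanishes in $B_{1/4}$, so $\rho_r*(\chi\cdot\grad v)=0$. Convolving \eqref{e.h} with $\rho_r$ therefore gives $\rho_r*h=v-\rho_r*v$. By \eqref{e.approx},
\[
\|h\|\le\|h-\rho_r*h\|+\|v-\rho_r*v\|\le C\big(\|\grad h\|+\|D^2v\|\big).
\]
Together with \eqref{e.drop}, this yields
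\begin{equation}\label{e.h-bound}
\|h\|^2\le C\big(\cE(u,a)-\cE(v,\bar a)\big).
\end{equation}

\medskip

{\bf Step 3.} (Positivity.) Since $u\ge0$ and $|\grad\rho_r|\le\rho_r/r$, we have $v\ge0$ and $|\grad v|\le v/r$. Because $r\ge2C_0$, it follows that $|\chi\cdot\grad v|\le v/2$. So by \eqref{e.h},
\[
-h=v+\chi\cdot\grad v\ge\tfrac12v\quad\hbox{a.e. on }\{u=0\}.
\]
Thus $\int_{\{u=0\}}v^2\le4\|h\|^2$, and \eqref{e.h-bound} completes the proof. \qed

\section{Volume constrained minimization}\label{s.volume}

We now turn Proposition \ref{p.energy} into a statement about sets. The next result takes the place of the selection principle in \cite{Feldman}.

\begin{proposition}\label{p.replacement}
There is a universal $c_1>0$ such that the following holds. Let $U$ be quasi-open with $|U|>0$, let $\mu>0$, and suppose that $J_\mu(U,a)\le c_1$. Then there is a nonempty bounded open set $V$ with
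\[
\lambda_1(V,\bar a)+\mu|V\setminus U|\le\lambda_1(U,a)+CJ_\mu(U,a)^{\frac32}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p.replacement}}
Write $J=J_\mu(U,a)$. Take $u$ as in \eqref{e.eigenfunction}, take $r$ and $c_0$ from Proposition \ref{p.energy}, and set
\[
v=\rho_r*u,\qquad t=(\mu/c_0)^{\frac12},\qquad V=\{v>t\},\qquad w=(v-t)_+.
\]
The function $v$ is continuous and tends to zero at infinity. So $V$ is open and bounded, and $w\in H^1_0(V)$. Almost everywhere on $V\setminus U$ we have $u=0$ and $c_0v^2>\mu$. Since $\cE(w,\bar a)\le\cE(v,\bar a)$, Proposition \ref{p.energy} gives
\begin{equation}\label{e.w-energy}
\cE(w,\bar a)+\mu|V\setminus U|\le\lambda_1(U,a).
\end{equation}

It remains to normalize $w$. From $|w-v|\le t$ and \eqref{e.approx},
\[
\|w\|_{L^2(U)}\ge1-\|u-v\|-t|U|^{\frac12}\ge1-C\lambda_1(U,a)^{\frac12}-C(\mu|U|)^{\frac12}\ge1-CJ^{\frac12}.
\]
If $c_1$ is small, then $V\ne\emptyset$ and $\|w\|^{-2}\le1+CJ^{1/2}$. Also $\cE(w,\bar a)\le J$ by \eqref{e.w-energy}. Hence
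\[
\lambda_1(V,\bar a)\le\|w\|^{-2}\cE(w,\bar a)\le\cE(w,\bar a)+CJ^{\frac32},
\]
and we conclude by \eqref{e.w-energy}. \qed

\subsection{Proof of Theorem \ref{t.FK}(i)}
Let $m=|U|$. Since $\cA(U)\le2$, the claim is immediate when $m^{2/d}\lambda_1(U,a)>2\bar\lambda$, provided $c\le\bar\lambda/4$. It is also immediate, for large $C$, when $m$ is below any given universal constant. So assume that $m^{2/d}\lambda_1(U,a)\le2\bar\lambda$ and that $m$ is large.

Choose $\mu=\frac{6\bar\lambda}{d}m^{-1-\frac2d}$. Then $J_\mu(U,a)\le Cm^{-2/d}\le c_1$, and Proposition \ref{p.replacement} provides an open set $V$ with
\begin{equation}\label{e.V}
m^{\frac2d}\lambda_1(V,\bar a)+\frac{6\bar\lambda}{d}\,\frac{|V\setminus U|}{m}\le m^{\frac2d}\lambda_1(U,a)+Cm^{-\frac1d}.
\end{equation}
Put $L=\bar\lambda(1+\kappa\cA(V)^2)$, so that $\bar\lambda\le L\le2\bar\lambda$. By Theorem \ref{t.BDPV} and the convexity inequality $s^{-2/d}\ge1-\frac2d(s-1)$,
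\[
m^{\frac2d}\lambda_1(V,\bar a)\ge L\Big(\frac{|V|}{m}\Big)^{-\frac2d}\ge L-\frac{2L}{d}\,\frac{|V\setminus U|-|U\setminus V|}{m}.
\]
Insert this in \eqref{e.V} and use the bounds on $L$ to obtain
\[
\bar\lambda+\kappa\bar\lambda\,\cA(V)^2+\frac{2\bar\lambda}{d}\,\frac{|U\Delta V|}{m}\le m^{\frac2d}\lambda_1(U,a)+Cm^{-\frac1d}.
\]
By \eqref{e.asymmetry}, the left side is at least $\bar\lambda+c\,\cA(U)^2$. \qed

\subsection{Proof of Theorem \ref{t.FK}(ii)}
Write $|E|=R^d$. Since $a\le\Lambda^2\bar a$, we always have $R^2\lambda_1(E,a)\le\Lambda^2\bar\lambda$. We may therefore assume that $R$ is large.

Let $\phi\ge0$ be the principal eigenfunction of $E$ for $\bar a$, extended by zero, with $\|\phi\|=1$. Up to normalization and an affine change of variables, it is the principal eigenfunction of the Laplacian in the unit ball, which is smooth up to the boundary. Hence $\phi$ is Lipschitz and $D^2\phi$ is a finite measure on $\R^d$. By scaling,
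\[
\|\grad\phi\|_{L^\infty}\le CR^{-\frac d2-1}\quad\hbox{and}\quad|D^2\phi|(\R^d)\le CR^{\frac d2-2}.
\]
Let $v=\rho*\phi\in\cB$ and $z=v+\chi\cdot\grad v$. Since $|\hat\rho|\le1$, we have $\cE(v,\bar a)\le\cE(\phi,\bar a)=\bar\lambda R^{-2}$. Moreover,
\[
\|D^2v\|^2\le\|D^2v\|_{L^\infty}\|D^2v\|_{L^1}\le C\|\grad\phi\|_{L^\infty}\,|D^2\phi|(\R^d)\le CR^{-3}.
\]
So Lemma \ref{l.identity}, with $h=0$, gives $\cE(z,a)\le\bar\lambda R^{-2}+CR^{-3}$.

We restore the boundary condition by truncation. Since $\chi$ is bounded and $\rho$ has a finite first moment,
\[
t:=\|z-\phi\|_{L^\infty}\le C\|\grad\phi\|_{L^\infty}\le CR^{-\frac d2-1}.
\]
The function $w=(z-t)_+\in H^1(\R^d)$ satisfies $(\phi-2t)_+\le w\le\phi$ a.e. In particular it vanishes a.e. outside the smooth set $E$, so $w\in H^1_0(E)$. Also $\|w\|\ge1-2t|E|^{1/2}\ge1-CR^{-1}$. For large $R$ we conclude that
\[
\lambda_1(E,a)\le\|w\|^{-2}\cE(w,a)\le\|w\|^{-2}\cE(z,a)\le\bar\lambda R^{-2}+CR^{-3},
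\]
as claimed. \qed

\subsection{Proof of Theorem \ref{t.main}}
The two parts of Theorem \ref{t.FK} give
\[
\bar\lambda-Cm^{-\frac1d}\le m^{\frac2d}\inf_{|V|=m}\lambda_1(V,a)\le\bar\lambda+Cm^{-\frac1d}.
\]
This is \eqref{e.main-eigenvalue}, because $\bar\lambda=m^{2/d}\min_{|V|=m}\lambda_1(V,\bar a)$. If $|U|=m$, then Theorem \ref{t.FK}(i) and the upper bound just displayed give
\[
c\,\cA(U)^2\le m^{\frac2d}\lambda_1(U,a)-\bar\lambda+Cm^{-\frac1d}\le\delta_1(U,a)+Cm^{-\frac1d}.
\]
Taking square roots proves \eqref{e.main-asymmetry}. \qed

\appendix

\section{Computations}\label{s.computations}

\subsection{Proof of Lemma \ref{l.kernel}}\label{s.kernel-proof}
Let $k$ be the multiple of $e^{-|x|}$ with integral one. Then $|\grad k|=k$ a.e., and the formula for the Poisson kernel \cite[Chapter I, Theorem 1.14]{SW} gives
\[
\hat k(\xi)=(1+4\pi^2|\xi|^2)^{-\frac{d+1}2}.
\]
Choose $\psi$ with $\|\psi\|=1$ such that $\hat\psi\in C_c^\infty(B_{1/8})$ is even and nonnegative. Then $\psi$ is real and even. Define
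\[
\rho=\psi^2*k.
\]
This is an even probability density, and $|\grad\rho|\le\psi^2*|\grad k|=\rho$. Its transform $\hat\rho=(\hat\psi*\hat\psi)\,\hat k$ belongs to $C_c^\infty(B_{1/4})$, so $\rho$ is a Schwartz function.

Since $0\le\hat\psi*\hat\psi\le\|\psi\|^2=1$, we have $0\le\hat\rho(\xi)\le(1+4\pi^2|\xi|^2)^{-1}$. Rearranging gives $0\le4\pi^2|\xi|^2\hat\rho\le1-\hat\rho$. Finally,
\[
1-\hat\rho(\xi)=\int\big(1-\cos(2\pi x\cdot\xi)\big)\rho(x)\,dx\le C\min\{|\xi|,|\xi|^2\},
\]
because $\rho$ has finite first and second moments. \qed

\subsection{Proof of inequality \eqref{e.asymmetry}}\label{s.asymmetry-proof}
Let $E'$ be an $\bar a$-ellipsoid with $|E'|=|V|$, and let $E$ be the concentric one with $|E|=|U|$. Then $|E\Delta E'|=\big||U|-|V|\big|\le|U\Delta V|$, so $|U\Delta E|\le|V\Delta E'|+2|U\Delta V|$. Take the infimum over $E'$, and use $|V|\le|U|+|U\Delta V|$ and $\cA(V)\le2$, to get
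\[
|U|\,\cA(U)\le|V|\,\cA(V)+2|U\Delta V|\le|U|\,\cA(V)+4|U\Delta V|.
\]
Thus $\cA(U)-\cA(V)\le4|U\Delta V|/|U|$. Multiplying by $\cA(U)+\cA(V)\in[0,4]$ gives \eqref{e.asymmetry}. \qed

\end{document}
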